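\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theor}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\bar{\mathbb{Q}}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hW}{h_{\mathrm{W}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\title[Variation of canonical heights via Chow forms]{An elementary proof of the variation of canonical heights of subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_t$ be a family of polarized endomorphisms and $Y_t$ a family of subvarieties, both parametrized by a curve over a number field. Gauthier and Vigny proved that $\hh_{f_t}(Y_t)/h(t)$ tends to the canonical height of the generic fiber as $h(t)\to\infty$.

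We give a short proof of their theorem. Once heights are expressed by Chow forms, the only estimate needed in positive dimension comes from the sup norm of a product of linear forms.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective curve over a number field, with generic point $\eta$. A \emph{family of polarized endomorphisms} $(\cX,f,\cL)$ of degree $d\geq2$ over $S$ consists of a projective family $\pi:\cX\to S$, a relatively ample line bundle $\cL$ and a rational self-map $f$ of $\cX$ over $S$, subject to the following condition. Above some dense open set $S^0\subset S$, the family is normal and flat, $f$ is a morphism, and each fiber $(X_t,f_t,L_t)$, the generic one included, satisfies $f_t^*L_t\simeq L_t^{\otimes d}$.

Each of these fibers has a canonical height, which is arithmetic for $t\in S^0(\Qb)$ and geometric for $t=\eta$. Extending Silverman's theorem on abelian varieties \cite{Silverman}, Call and Silverman \cite[Theorem~4.1]{CS} related the two: if $P$ is a section of $\pi$ and $h_S$ is a height of degree $1$ on $S$, then $\hh_{f_t}(P(t))/h_S(t)$ tends to $\hh_{f_\eta}(P_\eta)$ as $h_S(t)\to\infty$. See \cite{Tate,Ingram-points} for error terms.

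Zhang \cite{Zhang-small} defined the canonical height of a subvariety of any dimension, so the same question can be asked for families of subvarieties. Ingram \cite{Ingram-divisors} treated the critical divisor of a family of endomorphisms of $\p^N$, and Gauthier and Vigny \cite{GV} settled the general case. The purpose of this note is to give a simpler proof of their result.

\begin{theor}[Gauthier--Vigny]
Let $(\cX,f,\cL)$ be as above and let $\cY\subsetneq\cX$ be an irreducible subvariety, defined over a number field, with $\pi(\cY)=S$. Let $S^0_\cY$ be the largest open subset of $S^0$ above which $\cY$ is flat and projective. If $h_S$ is a Weil height attached to a $\Q$-line bundle of degree $1$ on $S$, then
\[\lim_{\substack{h_S(t)\to\infty\\ t\in S^0_\cY(\Qb)}}\frac{\hh_{f_t}(Y_t)}{h_S(t)}=\hh_{f_\eta}(Y_\eta).\]
\end{theor}

We keep the plan of \cite{CS} and \cite{GV}: compare the canonical and naive heights uniformly in $t$, then follow the naive height of a fixed iterate of $\cY$. In \cite{GV}, the first step integrates the local estimates of \cite{CS} against mixed Monge--Amp\`ere measures on complex and Berkovich spaces. The second step resolves the indeterminacy of each $f^n$, flattens, and applies the metrized Deligne pairing as presented in \cite{YZ}. The degree of this pairing is then estimated with the results of \cite{GV-Northcott} on fibered Green currents.

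Here both steps are carried out on a polynomial, the Chow form, and these tools are not needed. The Chow form of $f_*Z$ and a power of the Chow form of $Z$ are obtained from the same resultant, by substituting $u_i\circ F$ or $u_i^d$ for its $i$-th argument, where $F$ lifts $f$. As a function of a single argument, a resultant is a product of linear forms. Since suprema commute, we can change the arguments one at a time, and the first step reduces to the usual bound for $\|F(y)\|/\|y\|^d$ at points (Lemma~\ref{lm:key}). For the second step, the Chow forms of the fibers define a morphism from $S$ to a projective space (Lemma~\ref{lm:curve}), and Weil's theory of heights applies. Arakelov theory is used only to restate the definition of $\hh_{f_t}$, through a classical formula of Philippon and Soul\'e for a single cycle of $\p^N$.

The ingredients have a history. Canonical heights are obtained as limits of heights of Chow forms in the work of Philippon \cite{Philippon} and David--Philippon \cite{DP}, and in dynamics in that of Hutz \cite{Hutz} and Mavraki--Yap \cite{MY}. Changing one form at a time is a familiar device of elimination theory, and it mirrors the telescoping of intersection numbers in \cite{GV}. Comparisons like Proposition~\ref{prop:comparison} appear in \cite{GV}, in \cite[Theorem~1]{Ingram-divisors} for divisors of $\p^N$, where forms are also tested at points, and in \cite[\S4]{MY} for subvarieties of $\p^N$. The link between Chow forms and Deligne pairings is explained in \cite{Zhang-Chow}. Destic, Hultberg and Szachniewicz \cite{DHS} use resultants, together with intersection theory over adelic curves, to study the heights of fibers over globally valued fields. We rely on none of these comparison or variation results.

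\section{Heights of cycles over a number field}

From now on, varieties are taken over $\Qb$ and $S$ is irreducible. A \emph{$q$-cycle} is a nonzero effective cycle of pure dimension $q$.

\subsection{Chow forms and the naive height}
Fix $N\geq1$. Sums over $v$ run over the places of a number field $K$ which is large enough to define the objects at hand. The absolute value $|\cdot|_v$ on $\C_v$ extends a standard one on $\Q$, and $n_v:=[K_v:\Q_v]/[K:\Q]$. Put $\varepsilon_v:=\log(N+1)$ if $v$ is archimedean and $\varepsilon_v:=0$ otherwise, so that $\sum_vn_v\varepsilon_v=\log(N+1)$. We write $\hW$ for the Weil height of a projective point, or of the coefficient vector of a polynomial.

For a vector $y$ and a polynomial $R$ over $\C_v$, set
\[\|y\|_v:=\max_j|y_j|_v\qquad\text{and}\qquad\|R\|_v:=\sup_{\|u\|_v\leq1}|R(u)|_v.\]
At a finite place, $\|R\|_v$ is the largest absolute value of a coefficient of $R$. At an infinite place, it lies between this maximum and the sum of the absolute values of the coefficients. We identify $u\in\C_v^{N+1}$ with the linear form $u(y)=\sum_ju_jy_j$.

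\begin{lemma}\label{lm:linear}
Let $y_1,\ldots,y_m\in\C_v^{N+1}$ be nonzero vectors and let $R(u):=\prod_lu(y_l)$. Then
\[0\leq\log\|R\|_v-\sum_{l=1}^m\log\|y_l\|_v\leq m\varepsilon_v.\]
\end{lemma}

\begin{proof}
At a finite place this is Gauss's lemma. At an infinite place, the upper bound is the triangle inequality. For a vector $y$, Jensen's formula in the $j$-th coordinate of $u$ shows that the mean of $\log|u(y)|_v$ on the unit torus is at least the logarithm of the modulus of the $j$-th coordinate of $y$. As $j$ is arbitrary, this mean is at least $\log\|y\|_v$. So the mean of $\log|R|_v$ is at least $\sum_l\log\|y_l\|_v$, which gives the lower bound.
\end{proof}

We recall the construction of Chow forms, see \cite[Lecture~21]{Harris}. Let $\Pi:=(\check{\p}^N)^{q+1}$ and
\[\Gamma:=\{(x,u_0,\ldots,u_q)\in\p^N\times\Pi\ :\ u_0(x)=\cdots=u_q(x)=0\},\]
with projections $p_1$ to $\p^N$ and $p_2$ to $\Pi$. The map $p_1$ is a $(\p^{N-1})^{q+1}$-bundle. If $Z\subset\p^N$ is irreducible of dimension $q$, then $p_2$ maps $p_1^{-1}(Z)$ birationally onto a hypersurface, whose equation is the \emph{Chow form} $R_Z(u_0,\ldots,u_q)$. It is irreducible, it is homogeneous of degree $\deg Z$ in each $u_i$, and it vanishes exactly when the linear forms $u_i$ have a common zero on $Z$. We extend $R_Z$ multiplicatively to $q$-cycles, so that
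\begin{equation}\label{eq:chow}
\dv R_Z=(p_2)_*p_1^*Z.
\end{equation}

The \emph{naive height} of a $q$-cycle $Z$ is
\[h(Z):=\frac{1}{(q+1)\deg Z}\sum_vn_v\log\|R_Z\|_v.\]
By the product formula, it is unchanged when $R_Z$ is multiplied by a nonzero constant. There are at most $(N+1)^k$ monomials of degree $k$ in $N+1$ variables, hence
\begin{equation}\label{eq:weil}
0\leq h(Z)-\frac{\hW(R_Z)}{(q+1)\deg Z}\leq\log(N+1).
\end{equation}

\subsection{The canonical height}
Let $f$ be an endomorphism of a variety $X\subset\p^N$ such that $f^*L\simeq L^{\otimes d}$, where $L=\cO(1)|_X$ and $d\geq2$. Let $\bar L$ be $L$ with the standard metrics at the finite places and the Fubini--Study metrics at the infinite ones. For a $q$-cycle $Z$ of $X$, put
\[h_{\bar L}(Z):=\frac{(\bar L^{q+1}|Z)}{(q+1)[K:\Q]\deg Z}.\]
By definition \cite[\S\S1--2]{Zhang-small}, $\hh_f(Z)$ is the limit of the heights of $Z$ for the metrics $d^{-n}(f^n)^*\bar L$. By the projection formula, these heights equal $d^{-n}h_{\bar L}(f^n_*Z)$.

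The formula of Philippon \cite{Philippon} and Soul\'e \cite[Th\'eor\`eme~3]{Soule}, see also \cite[\S4.3]{BGS}, reads
\[h_{\bar L}(Z)=\frac{\sum_{v\nmid\infty}n_v\log\|R_Z\|_v+\sum_{v\mid\infty}n_v\int\log|R_Z|_v\,d\sigma}{(q+1)\deg Z}+\sum_{j=1}^N\frac1{2j},\]
where $\sigma$ is the invariant probability measure on the product of $q+1$ unit spheres of $\C^{N+1}$. By the standard inequalities for Mahler measures \cite[\S1.1.1]{KPS}, each integral differs from $\log\|R_Z\|_v$ by at most $(q+1)\deg Z$ times a constant depending only on $N$. So $h_{\bar L}-h$ is bounded, and
\begin{equation}\label{eq:can}
\hh_f(Z)=\lim_{n\to\infty}d^{-n}h(f^n_*Z).
\end{equation}
This is all we use about $\hh_f$, and the reader may take it as the definition.

\section{Heights of cycles over the function field}\label{sec:function}

We return to the family $(\cX,f,\cL)$. A $(q+1)$-cycle $\cZ$ on a variety over $S$ is \emph{horizontal} if all its components dominate $S$. Its fiber $Z_t$ is its intersection with the Cartier divisor lying over $t$. Taking fibers of horizontal cycles commutes with proper push-forward and with flat pull-back \cite[Proposition~2.3]{Fulton}. These are equalities of cycles, because they hold in the top-dimensional Chow groups of the supports.

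If $\cZ$ is a horizontal $(q+1)$-cycle of $\cX$, its fibers all have the same degree $\deg Z_\eta$ with respect to $\cL$, and we put
\[h_\cL(\cZ):=\frac{(c_1(\cL)^{q+1}\cdot\cZ)}{(q+1)\deg Z_\eta}.\]
View $\cY$ as a horizontal $(q+1)$-cycle, and let $\cY_n$ be the horizontal cycle of $\cX$ with generic fiber $(f_\eta^n)_*Y_\eta$. Above $S^0$ it is the push-forward of $\cY$ by the finite morphism $f^n$, so its fiber at $t\in S^0$ is $(f_t^n)_*Y_t$. This fiber has degree $d^{nq}\deg Y_\eta$, and the definition of the canonical height of $Y_\eta$, see \cite[\S3]{GV}, reads
\begin{equation}\label{eq:geom}
\hh_{f_\eta}(Y_\eta)=\lim_{n\to\infty}d^{-n}h_\cL(\cY_n).
\end{equation}
The existence of this limit will also follow from our proof.

\medskip

We now choose coordinates. Let $m\geq1$ and let $M$ be a line bundle on $S$. Replacing $\cL$ by $\cL^{\otimes m}\otimes\pi^*M$ changes $h_\cL$ into $mh_\cL+\deg M$, so it multiplies both sides of the Main Theorem by $m$. We may therefore assume that $\cL$ is very ample, and thus that
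\[\cX\subset S\times\p^N\qquad\text{and}\qquad\cL=\cO(1)|_\cX.\]
By Serre's vanishing theorem, for large $m$ every section of $L_\eta^{\otimes md}$ is the restriction of a form of degree $md$. After composing with the $m$-th Veronese embedding, we may then assume that $f_\eta$ is given by forms $F=(F_0,\ldots,F_N)$ of degree $d$ over $\Qb(S)$ with no common zero on $X_\eta$. The Nullstellensatz provides an integer $r\geq d$ and forms $A_{ij}$ of degree $r-d$ over $\Qb(S)$ such that, on $X_\eta$,
\begin{equation}\label{eq:null}
x_i^r=\sum_{j=0}^NA_{ij}(x)F_j(x),\qquad 0\leq i\leq N.
\end{equation}
Let $a_1,\ldots,a_s\in\Qb(S)$ be the coefficients of the $F_j$ and of the $A_{ij}$. They define a morphism
\[a:=[1:a_1:\cdots:a_s]:S\to\p^s.\]
Let $U$ be the complement of their poles in $S^0_\cY$. Since $X_\eta$ is dense in $\pi^{-1}(U)$, for every $t\in U(\Qb)$ the identities \eqref{eq:null} specialize to $X_t$, and $f_t$ is given by the specialization $F_t$ of $F$.

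\section{Comparison of the canonical and naive heights}

The next lemma is the heart of the proof. It turns a bound at points into a bound for cycles which does not depend on their degree.

\begin{lemma}\label{lm:key}
Let $Z$ be a $q$-cycle of $\p^N$ with support $|Z|$. Let $F=(F_0,\ldots,F_N)$ be forms of degree $d$ over $\Qb$ with no common zero on $|Z|$, and let $f:|Z|\to\p^N$ be the morphism they define. Let $c_v\geq0$ be numbers, almost all zero, such that
\[\bigl|\log\|F(y)\|_v-d\log\|y\|_v\bigr|\leq c_v\]
for every nonzero $y\in\C_v^{N+1}$ lying above $|Z|$. Then
\[|h(f_*Z)-d\,h(Z)|\leq\sum_vn_vc_v+d\log(N+1).\]
\end{lemma}

\begin{proof}
As $f^*\cO(1)=\cO(d)$, the map $f$ is finite and $f_*Z$ has degree $D:=d^q\deg Z$. Let $\Res(Q_0,\ldots,Q_q)$ be the Chow form of the image of $Z$ under the $d$-th Veronese embedding. Its arguments are forms of degree $d$ on $\p^N$. It has degree $D$ in each of them, and it vanishes exactly when they have a common zero on $|Z|$. For $0\leq i\leq q+1$, define a polynomial in the linear forms $u_0,\ldots,u_q$ by
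\[G_i:=\Res(u_0\circ F,\ldots,u_{i-1}\circ F,\,u_i^d,\ldots,u_q^d).\]
Up to nonzero constants,
\begin{equation}\label{eq:ends}
G_0=R_Z^{\,d^{q+1}}\qquad\text{and}\qquad G_{q+1}=R_{f_*Z}.
\end{equation}
Indeed, by multiplicativity it suffices to check this when $Z$ is an irreducible variety. Then $G_0$ has the same zeros as the irreducible polynomial $R_Z$, and $G_{q+1}$ has the same zeros as the irreducible polynomial $R_{f(Z)}$. The exponents are given by the degrees.

We claim that, for every place $v$ and every $0\leq i\leq q$,
\begin{equation}\label{eq:step}
\bigl|\log\|G_{i+1}\|_v-\log\|G_i\|_v\bigr|\leq D(c_v+d\varepsilon_v).
\end{equation}
Fix $u_j\in\C_v^{N+1}$ with $\|u_j\|_v\leq1$ for all $j\neq i$. This fixes $q$ of the arguments of $\Res$, and they are the same for $G_i$ and $G_{i+1}$. Let $E\subset|Z|(\C_v)$ be the set of common zeros of these $q$ forms, and let $\Phi(Q)$ denote $\Res$ as a function of the remaining argument. Thus $\Phi(Q)=0$ if and only if $Q$ vanishes somewhere on $E$.

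If $E$ is infinite, it meets every hypersurface. Then $\Phi=0$, and both $G_i$ and $G_{i+1}$ vanish identically in $u_i$. If $E$ is finite, the zero set of $\Phi$ is the union of the hyperplanes $\{Q:Q(x)=0\}$ for $x\in E$. Hence $\Phi(Q)=\prod_{l=1}^DQ(y_l)$ for suitable nonzero vectors $y_l$ lying above $E$, and
\[G_{i+1}=\prod_{l=1}^Du_i(F(y_l)),\qquad G_i=\prod_{l=1}^Du_i(y_l)^d\]
as functions of $u_i$. By Lemma~\ref{lm:linear}, the logarithms of their suprema over $\|u_i\|_v\leq1$ exceed $\sum_l\log\|F(y_l)\|_v$ and $d\sum_l\log\|y_l\|_v$, respectively, by amounts lying in $[0,dD\varepsilon_v]$. These two sums differ by at most $Dc_v$.

In both cases, each of the two suprema over $u_i$ is at most $e^{D(c_v+d\varepsilon_v)}$ times the other. Taking the supremum over the remaining $u_j$ proves \eqref{eq:step}.

Finally, $\|R^k\|_v=\|R\|_v^k$ for any polynomial $R$, so \eqref{eq:ends} and the product formula give
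\[\sum_vn_v\bigl(\log\|G_{q+1}\|_v-\log\|G_0\|_v\bigr)=(q+1)D\,\bigl(h(f_*Z)-d\,h(Z)\bigr).\]
The lemma follows by summing \eqref{eq:step} over $i$, and over $v$ with the weights $n_v$.
\end{proof}

With the notation of Section~\ref{sec:function}, put $\kappa(t):=\hW(a(t))+(r+d)\log(N+1)$.

\begin{proposition}\label{prop:comparison}
For every $t\in U(\Qb)$, every $q$-cycle $Z$ of $X_t$ and every $n\geq0$,
\[\bigl|\hh_{f_t}(Z)-d^{-n}h((f_t^n)_*Z)\bigr|\leq d^{-n}\kappa(t).\]
\end{proposition}

\begin{proof}
Let $c_v:=\log\max\{1,|a_1(t)|_v,\ldots,|a_s(t)|_v\}+r\varepsilon_v$. For $y\in\C_v^{N+1}$ lying above $X_t$, the triangle inequality, applied to $F_t$ and to \eqref{eq:null}, gives
\[\|F_t(y)\|_v\leq e^{c_v}\|y\|_v^d\qquad\text{and}\qquad\|y\|_v^r\leq e^{c_v}\|y\|_v^{r-d}\|F_t(y)\|_v.\]
Lemma~\ref{lm:key} therefore applies to each $Z_k:=(f_t^k)_*Z$, and yields
\[\bigl|d^{-k-1}h(Z_{k+1})-d^{-k}h(Z_k)\bigr|\leq d^{-k-1}\kappa(t).\]
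Sum over $k\geq n$ and use \eqref{eq:can}.
\end{proof}

\section{Variation of heights along the curve}

\subsection{The naive height}
We use the quasi-equivalence of heights on a curve \cite[Chapter~4, Corollary~3.5]{Lang} in the following form: for any morphism $\gamma$ from $S$ to a projective space,
\begin{equation}\label{eq:quasi}
\lim_{h_S(t)\to\infty}\frac{\hW(\gamma(t))}{h_S(t)}=\deg\gamma^*\cO(1).
\end{equation}

\begin{lemma}\label{lm:curve}
For every horizontal $(q+1)$-cycle $\cZ$ of $\cX\subset S\times\p^N$,
\[\lim_{h_S(t)\to\infty}\frac{h(Z_t)}{h_S(t)}=h_\cL(\cZ).\]
\end{lemma}

\begin{proof}
Denote again by $p_1$ and $p_2$ the projections of $S\times\Gamma$ to $S\times\p^N$ and to $S\times\Pi$. Then $\Delta:=(p_2)_*p_1^*\cZ$ is a horizontal divisor on the smooth variety $S\times\Pi$. By \eqref{eq:chow}, its fiber at $t$ is $\dv R_{Z_t}$. As $\Pi$ is a product of projective spaces, $\Delta$ is defined by a multihomogeneous form whose coefficients are sections of a line bundle $M$ on $S$. These sections have no common zero, since $\Delta$ contains no fiber. So $t\mapsto[R_{Z_t}]$ is a morphism $\gamma$ from $S$ to a projective space, and $\gamma^*\cO(1)=M$.

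To compute $\deg M$, let $H$ and $H_0,\ldots,H_q$ be the hyperplane classes of $\p^N$ and of the factors of $\Pi$. The equation $u_i(x)=0$ has class $H+H_i$, so $p_1^*\cZ$ has class $(\cZ\times\Pi)\cdot\prod_i(H+H_i)$ in $S\times\p^N\times\Pi$. For a point $u\in\Pi$, the $H_i$ are trivial on $S\times\p^N\times\{u\}$, and the projection formula gives
\[\deg M=\bigl(\Delta\cdot(S\times\{u\})\bigr)=(H^{q+1}\cdot\cZ).\]
The lemma now follows from \eqref{eq:weil} and \eqref{eq:quasi}.
\end{proof}

\subsection{From the naive height to the canonical height}

\begin{proof}[Proof of the Main Theorem]
The set $S\setminus U$ is finite, so $t\in U$ as soon as $h_S(t)$ is large. Fix $n\geq0$. Proposition~\ref{prop:comparison} gives, for such $t$,
\[\left|\frac{\hh_{f_t}(Y_t)}{h_S(t)}-\frac{1}{d^n}\frac{h((f_t^n)_*Y_t)}{h_S(t)}\right|\leq\frac1{d^n}\frac{\kappa(t)}{h_S(t)}.\]
Let $h_S(t)\to\infty$. By Lemma~\ref{lm:curve}, the quotient $h((f_t^n)_*Y_t)/h_S(t)$ tends to $h_\cL(\cY_n)$. By \eqref{eq:quasi}, the quotient $\kappa(t)/h_S(t)$ tends to $C:=\deg a^*\cO(1)$, which does not depend on $n$. So if $\ell$ is either the upper or the lower limit of $\hh_{f_t}(Y_t)/h_S(t)$, then
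\[\bigl|\ell-d^{-n}h_\cL(\cY_n)\bigr|\leq Cd^{-n}\qquad\text{for all }n\geq0.\]
Hence the limit \eqref{eq:geom} exists, and it is equal to both the upper and the lower limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} J.-B. Bost, H. Gillet and C. Soul\'e, \emph{Heights of projective varieties and positive Green forms}, J. Amer. Math. Soc. \textbf{7} (1994), 903--1027.

\bibitem{CS} G. S. Call and J. H. Silverman, \emph{Canonical heights on varieties with morphisms}, Compositio Math. \textbf{89} (1993), 163--205.

\bibitem{DP} S. David and P. Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es des tores}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{28} (1999), 489--543.

\bibitem{DHS} P. Destic, N. Hultberg and M. Szachniewicz, \emph{Continuity of heights in families and complete intersections in toric varieties}, arXiv:2412.15988.

\bibitem{Fulton} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

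\bibitem{GV-Northcott} T. Gauthier and G. Vigny, \emph{The geometric dynamical Northcott and Bogomolov properties}, arXiv:1912.07907.

\bibitem{GV} T. Gauthier and G. Vigny, \emph{Variation of canonical heights of subvarieties for polarized endomorphisms}, J. Th\'eor. Nombres Bordeaux \textbf{36} (2024), 1123--1135; arXiv:2307.11243.

\bibitem{Harris} J. Harris, \emph{Algebraic geometry. A first course}, Graduate Texts in Math. 133, Springer, 1992.

\bibitem{Hutz} B. Hutz, \emph{Good reduction and canonical heights of subvarieties}, arXiv:1603.00860.

\bibitem{Ingram-points} P. Ingram, \emph{Variation of the canonical height in a family of polarized dynamical systems}, arXiv:2104.12877.

\bibitem{Ingram-divisors} P. Ingram, \emph{Explicit canonical heights for divisors relative to endomorphisms of $\p^N$}, arXiv:2207.07206.

\bibitem{KPS} T. Krick, L. M. Pardo and M. Sombra, \emph{Sharp estimates for the arithmetic Nullstellensatz}, Duke Math. J. \textbf{109} (2001), 521--598.

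\bibitem{Lang} S. Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem{MY} N. M. Mavraki and J. W. Yap, \emph{A quantitative dynamical Zhang fundamental inequality and Bogomolov-type problems}, arXiv:2512.07655.

\bibitem{Philippon} P. Philippon, \emph{Sur des hauteurs alternatives. I}, Math. Ann. \textbf{289} (1991), 255--283.

\bibitem{Silverman} J. H. Silverman, \emph{Heights and the specialization map for families of abelian varieties}, J. Reine Angew. Math. \textbf{342} (1983), 197--211.

\bibitem{Soule} C. Soul\'e, \emph{G\'eom\'etrie d'Arakelov et th\'eorie des nombres transcendants}, Ast\'erisque \textbf{198--200} (1991), 355--371.

\bibitem{Tate} J. Tate, \emph{Variation of the canonical height of a point depending on a parameter}, Amer. J. Math. \textbf{105} (1983), 287--294.

\bibitem{YZ} X. Yuan and S.-W. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, arXiv:2105.13587.

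\bibitem{Zhang-small} S.-W. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\bibitem{Zhang-Chow} S.-W. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996), 77--105.

\end{thebibliography}

\end{document}
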